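\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cX{{\mathcal X}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\bc{{\mathbf c}}
\newcommand\bg{{\mathbf g}}
\newcommand\bh{{\mathbf h}}
\newcommand\bj{{\mathbf j}}
\newcommand\bs{{\mathbf s}}
\newcommand\bx{{\mathbf x}}
\newcommand\bxi{{\boldsymbol\xi}}
\newcommand\bom{{\boldsymbol\omega}}
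\newcommand\sltwoz{{\rm SL}(2,\ZZ)}
\newcommand\sep{{\rm sep}}
\newcommand\leb{{\rm Leb}}

\begin{document}

\title{The bottom of the $n$-Lagrange spectrum for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Dupont, O'Dorney and Waitkus computed the minimum of the $p$-Lagrange spectrum for the primes $p<2000$. They found that $67$ is the only such prime for which there is no irrational $\alpha$ with both $\alpha$ and $p\alpha$ having eventually all partial quotients in $\{1,2\}$. We prove that the exceptions are finite in number, even among all positive integers, and that the upper limit of the minima over the primes is at most $3.33438\dots$ This follows from a general result on several rational homographies and several continued fraction Cantor sets whose codimensions add up to less than one. The proof finds closed paths in a graph over the continued fraction, by means of a symmetry of order three.
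\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lagrange spectrum} $\cL$ is the set of finite values taken on irrational numbers by
$$
L(\alpha):=\limsup_{q\to\infty}\ \max_{r\in\ZZ}\ \frac{1}{q|q\alpha-r|}.
$$
Its minimum is $\sqrt5$, its part below $3$ is discrete, and it contains a half-line (see \cite{CF} and \cite{Hall}). Moreira \cite{Mor} proved that the Hausdorff dimension of $\cL\cap(-\infty,t)$ is $\min\{1,2D(t)\}$, where
$$
D(t):=\dim\{\alpha\ ;\ L(\alpha)\leq t\}.
$$

When the modular surface is replaced by a finite cover, each fraction $r/q$ receives a weight. For a square-tiled surface the weight is given by the \emph{multiplicity} of Hubert, Marchese and Ulcigrai \cite{HMU}. Hubert, Leli\`evre, Marchese and Ulcigrai \cite{HLMU} read this multiplicity along a path in an $\sltwoz$-orbit, driven by the continued fraction, and so turn the bottom of the spectrum into a problem on a graph. One removes the arrows which force a large value and looks for closed paths in what remains. In their example, which has $36$ vertices, two loops remain, and these generate a subshift.

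In this paper we study the weight $\gcd(q,n)$, which also leads to a problem on a graph. The \emph{$n$-Lagrange spectrum} $\cL_n$ is the set of finite values of
\begin{equation}\label{eqLn}
L_n(\alpha):=\limsup_{q\to\infty}\ \max_{r\in\ZZ}\ \frac{\gcd(q,n)}{q|q\alpha-r|}
=\max_{d\mid n}L(d\alpha),
\end{equation}
where the equality is Proposition 3.1 of \cite{DDOW}. It was introduced by O'Dorney \cite{OD}, who showed that it governs intrinsic approximation on conics. The lowest values of the corresponding Markoff spectra were found by A.~Schmidt \cite{Sch} for $n=2,3,5,6$ and by Vulakh \cite{Vul} for $n=13$. Dong, Dupont, O'Dorney and Waitkus \cite{DDOW} determined $\min\cL_p$ by computer for all primes $p<2000$. The values fluctuate, and the largest one is $\min\cL_{67}=3.678\dots$ By their Theorem 1.3, the prime $67$ is the only one in this range for which the continued fractions of $\alpha$ and $p\alpha$ cannot both end with the digits $1$ and $2$ only. This leaves open whether there are infinitely many such primes, and how large $\min\cL_p$ can be when $p$ is large.

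We prove that the exceptions are finite in number and we bound the upper limit of $\min\cL_p$ (Theorem \ref{thmMain}). A fixed pair of quadratic irrationals is related by integer matrices only of those determinants which are values of a binary quadratic form, so no finite list of examples can account for all large integers. The problem is to intersect two Cantor sets of dimension $0.531\dots$, one of them moved by a rational homography. These sets are too thin for Hall's method. Moreira and Yoccoz \cite{MY} obtain stable intersections as soon as the sum of the dimensions exceeds one, but their theorem concerns generic Cantor sets and does not apply to a given pair.

Our proof does not need stable intersections. Our graph has about $n$ relevant vertices and cannot be inspected as in \cite{HLMU}. When $n$ grows its vertices equidistribute, and a projection theorem shows that it has long paths. The difficulty is that an oriented graph may have many long paths and no closed one. We overcome it with two symmetries: the reversal of words, and a rotation of order three attached to any two consecutive digits. If there were no closed path, we could give signs to the vertices in a monotone way. The rotation would then force a definite flux from negative to positive vertices, and this contradicts recurrence.

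Several ingredients have known sources. For two numbers our graph is a variant of Raney's transducer \cite{Ran}, which is the tool of \cite{DDOW}, and its arrows are the renormalization operators of \cite{MY}. The assignment of signs is the one used by Aspvall, Plass and Tarjan \cite{APT} for 2-satisfiability. Lemma \ref{lemProjection} follows Kaufman's proof \cite{Kau} of Marstrand's projection theorem, and Lemma \ref{lemInvariance} is a mass transport argument in the sense of \cite{BLPS}. The use of monotonicity in Lemma \ref{lemExit} is inspired by \cite{Mor}.

\subsection*{Definitions and main results}

We write $[a_1,a_2,\dots]$ for the number in $(0,1)$ with partial quotients $a_1,a_2,\dots$ Set
$$
t_\ast:=\inf\{t\ ;\ D(t)>1/2\}.
$$
The numbers with all partial quotients in $\{1,2\}$ satisfy $L\leq\sqrt{12}$ and form a set of dimension greater than $0.53$ (Good \cite{Good}), so that $t_\ast\leq\sqrt{12}$. The computation of Matheus, Moreira, Pollicott and Vytnova \cite{MMPV} places the point where $D$ crosses $1/2$ at $t_\ast=3.33438\dots$ Our proofs use only the inequality $t_\ast>3.16$.

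\begin{theorem}\label{thmMain}
The following holds.
\begin{enumerate}
\item
For every large enough integer $n$ there are quadratic irrationals $\alpha$ such that the partial quotients of $\alpha$ and of $n\alpha$ are eventually equal to $1$ or $2$. The set of all irrationals with this property has positive Hausdorff dimension.
\item
For any $t>t_\ast$ and every large enough integer $n$ there is a quadratic irrational $\alpha$ with $L(\alpha)\leq t$ and $L(n\alpha)\leq t$. In particular
$$
\limsup_{p\to\infty,\ p\textrm{ prime}}\ \min\cL_p\leq t_\ast.
$$
\end{enumerate}
\end{theorem}

The bound $2$ on the digits is optimal. Indeed, if $\alpha$ and $n\alpha$ both end with the digit $1$ only, then an integer matrix of determinant $\pm n$ fixes the golden ratio. Thus $\pm n$ is the norm of an integer of $\mathbb Q(\sqrt5)$, which is false for all primes $n\equiv\pm2\pmod 5$.

\medskip

We now state the general result. A \emph{word} is a finite sequence of positive integers, and $\tilde w$ denotes the reversal of the word $w$. A \emph{block system} is a finite set $\cB$ of at least two words, all of the same even length, which is stable under reversal. It defines the Cantor set
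$$
K(\cB):=\{[w_1w_2w_3\dots]\ ;\ w_j\in\cB\},
$$
whose Hausdorff dimension is denoted $\delta(\cB)$. An irrational number \emph{ends in $\cB$} if some tail of its continued fraction is a concatenation of words of $\cB$. A \emph{tripod word} is a word of the form $v\,a\,b\,\tilde v$, where $v$ is a possibly empty word and $a,b$ are digits with $|a-b|=1$. For example, the words of length two on an alphabet containing two consecutive integers form a block system with a tripod word.

Let $G:={\rm PSL}(2,\RR)$ and $\Gamma:={\rm PSL}(2,\ZZ)$, acting on $\RR\cup\{\infty\}$ by homographies. An element $h\in G$ is \emph{rational} if it is the homography of an integer matrix with positive determinant. If the entries are taken coprime, this determinant is the \emph{degree} $\deg h$. For $k\geq1$ and a tuple $\bh=(h_0,\dots,h_k)$ of rational elements set
$$
\sep(\bh):=\min_{i\neq j}\deg(h_ih_j^{-1}).
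$$

\begin{theorem}\label{thmGeneral}
Let $\cB_0,\dots,\cB_k$ be block systems, each containing a tripod word, such that
\begin{equation}\label{eqCodim}
\sum_{i=0}^k\big(1-\delta(\cB_i)\big)<1.
\end{equation}
There is $n_0$ with the following property. If $\sep(\bh)\geq n_0$, then the set of irrationals $\alpha$ such that $h_i\alpha$ ends in $\cB_i$ for every $i$ contains quadratic irrationals and has positive Hausdorff dimension.
\end{theorem}

For instance, every rational number with a large enough denominator is the difference of two quadratic irrationals whose periods contain only the digits $1$ and $2$. For composite $n$ we get the statement below, where $\delta_M$ is the dimension of the set of numbers with all partial quotients at most $M$.

\begin{corollary}\label{corDivisors}
Let $d,M\geq2$ satisfy $d(1-\delta_M)<1$. If $n$ has exactly $d$ divisors and its prime factors are large enough in terms of $d$ and $M$, then $\min\cL_n\leq\sqrt{M^2+4M}$.
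\end{corollary}

By the values in \cite{Jen} one can take $M=2,3,4,5,5$ for $d=2,3,4,5,6$. By Hensley's formula $1-\delta_M\sim6/(\pi^2M)$ (see \cite{Hen}) one can take $M\sim6d/\pi^2$ for large $d$.

\medskip

The main step is a theorem on a graph. A \emph{configuration} is a tuple $(g_0,\dots,g_k)\in G^{k+1}$ modulo simultaneous right multiplication by an element of $G$, and it is denoted $\bg=[g_0,\dots,g_k]$. The group $G^{k+1}$ acts on the left on the space $\cX$ of configurations. We identify $\cX$ with $G^k$ through the coordinates $g_ig_0^{-1}$. For a word $w=a_1\dots a_\ell$ set
$$
A_w:=\begin{pmatrix}0&1\\1&a_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&a_\ell\end{pmatrix},
$$
which defines an element of $\Gamma$ when $\ell$ is even. For $0\leq i\leq k$ and $w\in\cB_i$ we draw an \emph{arrow} from each configuration $\bg$ to the configuration obtained by replacing $g_i$ with $A_w^{-1}g_i$. Let $\cG(\bh)$ be the oriented graph formed by these arrows on the discrete orbit
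$$
\cO(\bh):=\Gamma^{k+1}\cdot[h_0,\dots,h_k].
$$
The $i$-th \emph{label} of a path is the concatenation of the words which it uses in the coordinate $i$. A vertex is \emph{branching} if it is the base point of two closed paths such that neither of their $0$-th labels is a prefix of the other.

Normalize the Haar measure of $G$ so that $\Gamma\backslash G$ has volume one, and let $V(\bh)$ be the covolume of $\Gamma_\bh:=\bigcap_ih_i^{-1}\Gamma h_i$. For large $\sep(\bh)$, the number of vertices in a fixed ball of $\cX$ is comparable to $V(\bh)$ (Proposition \ref{propEquidistribution}).

\begin{theorem}\label{thmGraph}
Let $\cB_0,\dots,\cB_k$ be block systems.
\begin{enumerate}
\item
Assume that each of them contains a tripod word and that \eqref{eqCodim} holds. Then there are a compact set $Q\subset\cX$ and $c>0$ such that $Q$ contains at least $cV(\bh)$ branching vertices of $\cG(\bh)$ whenever $\sep(\bh)$ is large enough.
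\item
Assume that the sum in \eqref{eqCodim} is greater than $1$. Then for any compact set $Q\subset\cX$ the number of vertices in $Q$ which lie on a closed path is $o(V(\bh))$ as $\sep(\bh)\to\infty$.
\end{enumerate}
\end{theorem}

Condition \eqref{eqCodim} is therefore the exact threshold for closed paths to visit a positive proportion of the vertices. Below it a few closed paths may still exist, as the golden ratio shows for the primes $p\equiv\pm1\pmod5$. Moreover our argument is by compactness and gives no value for $n_0$. We thus do not answer the following questions.

\begin{question}
Is $67$ the only prime exception to the first assertion of Theorem \ref{thmMain}?
\end{question}

\begin{question}
Is the upper limit of $\min\cL_p$ over the primes equal to $t_\ast$?
\end{question}

\subsection*{Structure of the rest of the paper}

In \S~\ref{secGraph} we relate closed paths to continued fractions, describe the two symmetries of the graph, construct the signs and prove that the vertices equidistribute. In \S~\ref{secGeneric} we leave the orbit $\cO(\bh)$ and study almost every configuration. The result is Proposition \ref{propGeneric}, which says that no measurable function on $\cX$ behaves like the signs of a graph without branching vertices. In \S~\ref{secProofGraph} we combine these facts and prove Theorem \ref{thmGraph}, Theorem \ref{thmGeneral} and Corollary \ref{corDivisors}. In \S~\ref{secProofMain} we construct a suitable block system for each $t>t_\ast$ and prove Theorem \ref{thmMain}.

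\section{The graph and the action of $\sltwoz$}\label{secGraph}

\subsection{Continued fractions and block systems}

We have $A_w[a_1,a_2,\dots]=[w\,a_1a_2\dots]$. The intervals $I_w:=A_w[0,1]$, for words $w$ of a given length, have disjoint interiors. The lower right entry $q_w$ of $A_w$ is the denominator of $[w]$. We will use the standard relations
\begin{equation}\label{eqContinuants}
q_{\tilde w}=q_w,\qquad
q_vq_w\leq q_{vw}\leq2q_vq_w,\qquad
\frac{1}{4q_w^2}\leq|A_w'(x)|\leq\frac1{q_w^2}\quad(0\leq x\leq1).
\end{equation}
Let $R\in\Gamma$ be the involution $x\mapsto-1/x$.

\begin{lemma}\label{lemTripod}
For any word $w$ of even length we have $RA_w=A_{\tilde w}^{-1}R$ in $\Gamma$. If $u$ is a tripod word, then $A_uR$ has order three in $\Gamma$.
\end{lemma}

\begin{proof}
The matrix $A_{\tilde w}$ is the transpose of $A_w$, and conjugation by $R$ sends a matrix of determinant one to the inverse of its transpose. This gives the first claim. For $u=v\,a\,b\,\tilde v$ we have
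$$
A_u-A_u^T=A_v(A_{ab}-A_{ab}^T)A_v^T=\det(A_v)\begin{pmatrix}0&b-a\\a-b&0\end{pmatrix}.
$$
The off-diagonal entries of $A_u$ therefore differ by $\pm1$. Hence $A_uR$ has trace $\pm1$.
\end{proof}

Given a block system $\cB$ and $\beta>0$, give to $w\in\cB$ a probability $p_w$ proportional to $q_w^{-2\beta}$. Note that $p_{\tilde w}=p_w$. Let $\mu$ be the law of $[w_1w_2\dots]$ when the $w_j$ are independent with these probabilities. We call a measure \emph{$\beta$-regular} if there is $C$ such that every interval $I$ has measure at most $C|I|^\beta$. We write $\cB^r$ for the block system of concatenations of $r$ words of $\cB$.

\begin{lemma}\label{lemRegular}
If
\begin{equation}\label{eqPressure}
\sum_{w\in\cB}q_w^{-2\beta}\geq4^\beta,
\end{equation}
then $\mu$ is $\beta$-regular, and so $\delta(\cB)\geq\beta$. Conversely, if $\beta<\delta(\cB)$, then $\cB^r$ satisfies \eqref{eqPressure} for all large $r$.
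\end{lemma}

\begin{proof}
By \eqref{eqContinuants} and \eqref{eqPressure} we have $p_w\leq\min_{[0,1]}|A_w'|^\beta$. The chain rule gives $\mu(I_v)\leq|I_v|^\beta$ for any concatenation $v$ of blocks. Given an interval $I$, consider the shortest concatenations $v$ with $|I_v|\leq|I|$. The intervals $I_v$ cover $K(\cB)$, have disjoint interiors and have length comparable to $|I|$. Only boundedly many of them meet $I$, so $\mu$ is $\beta$-regular.

If $\beta<\delta(\cB)$, then $K(\cB)$ has infinite $\beta$-dimensional Hausdorff measure. It is covered by the $I_w$ with $w\in\cB^r$, and $|I_w|\leq q_w^{-2}$. Hence $\sum_{w\in\cB^r}q_w^{-2\beta}\to\infty$.
\end{proof}

\subsection{Closed paths}

\begin{lemma}\label{lemClosedPaths}
Consider a non-empty closed path of $\cG(\bh)$ based at $\bg=[g_0,\dots,g_k]$, where $g_i\in\Gamma h_i$, and let $w_0,\dots,w_k$ be its labels. Then all labels are non-empty and there is a quadratic irrational $\alpha$ with
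$$
g_i\alpha=[w_iw_iw_i\dots]\qquad\textrm{for }0\leq i\leq k.
$$
In particular $h_i\alpha$ ends in $\cB_i$ for every $i$. If $\cG(\bh)$ has a branching vertex, then the numbers with this last property form a set of positive Hausdorff dimension.
\end{lemma}

\begin{proof}
The path is closed if and only if $c:=g_i^{-1}A_{w_i}g_i$ does not depend on $i$. Some label is non-empty, hence $c$ is hyperbolic and no label is empty. Take for $\alpha$ the attracting fixed point of $c$. The numbers $h_i\alpha$ and $g_i\alpha$ are equivalent under $\Gamma$, so their continued fractions have a common tail.

If $\bg$ is branching, let $c$ and $c'$ correspond to the two closed paths. For any sequence $(c_j)$ in $\{c,c'\}$ the points $c_1\cdots c_j\alpha$ converge to some $\alpha'$, and the continued fraction of $g_i\alpha'$ is the corresponding concatenation of $i$-th labels. The numbers $g_0\alpha'$ fill the Cantor set generated by two words, neither of which is a prefix of the other. This set has positive dimension.
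\end{proof}

\begin{remark}
Let $h_0(x)=x$ and $h_1(x)=nx$. The quotient of $\cO(\bh)$ by the second copy of $\Gamma$ is the finite orbit $\Gamma/\Gamma_0(n)$. The arrows in the coordinate $0$ project to the cocycle over the continued fraction along which one reads the weight $\gcd(q,n)$ of \eqref{eqLn}, as one reads the multiplicity in \cite{HLMU}. The arrows in the coordinate $1$ record the approximations of $n\alpha$. A branching vertex carries the analogue of the two elementary loops of \cite{HLMU}.
\end{remark}

\subsection{Two symmetries and a sign}\label{secSigns}

Assume that each $\cB_i$ contains a tripod word $u_i$. Define two maps of $\cX$ by
$$
\bar\bg:=[Rg_0,\dots,Rg_k]
\qquad\textrm{and}\qquad
\tau\bg:=[RA_{u_0}^{-1}g_0,\dots,RA_{u_k}^{-1}g_k].
$$
Both are given by elements of $\Gamma^{k+1}$. The definitions and Lemma \ref{lemTripod} give the following.
\begin{enumerate}
\item[(S1)]
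The map $\bg\mapsto\bar\bg$ is an involution. If there is a path from $\bg$ to $\bg'$, then there is a path from $\bar\bg'$ to $\bar\bg$ with the reversed labels.
\item[(S2)]
We have $\tau^3={\rm Id}$. For every $\bg$ there is a path from $\bg$ to $\overline{\tau\bg}$ with labels $u_0,\dots,u_k$.
\end{enumerate}

\begin{lemma}\label{lemSigns}
There is a function $f:\cO(\bh)\to\{-1,0,1\}$ such that
\begin{enumerate}
\item
$f(\bar\bg)=-f(\bg)$ for every vertex $\bg$;
\item
$f(\bg)\leq f(\bg')$ for every arrow from $\bg$ to $\bg'$;
\item
$f(\bg)+f(\tau\bg)+f(\tau^2\bg)\leq-1$ for every vertex $\bg$ which is not branching.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bg\preceq\bg'$ if there is a possibly empty path from $\bg$ to $\bg'$, and call two vertices equivalent if each precedes the other. Extend the partial order induced on the equivalence classes to a total order. Set $f(\bg)=1$, $0$ or $-1$ according to whether the class of $\bg$ is greater than, equal to or smaller than the class of $\bar\bg$. Then (1) is clear. If $\bg\preceq\bg'$, then $\bar\bg'\preceq\bar\bg$ by (S1), and (2) follows.

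By (S2), (1) and (2), any two of the three numbers $f(\bg)$, $f(\tau\bg)$, $f(\tau^2\bg)$ have a non-positive sum. If one of them is $1$, the other two are $-1$. Therefore their total is at most $-1$, unless all three vanish. In that case each $\tau^j\bg$ is equivalent to $\overline{\tau^j\bg}$, and (S2) gives the closed path
$$
\bg\preceq\overline{\tau\bg}\preceq\tau\bg\preceq\overline{\tau^2\bg}\preceq\tau^2\bg\preceq\bar\bg\preceq\bg,
$$
whose $0$-th label starts with $u_0$. Applying (S1) to the path from $\tau^2\bg$ to $\bar\bg$ given by (S2), we obtain a path from $\bg$ to $\overline{\tau^2\bg}$ with $0$-th label $\tilde u_0$. It can be closed up by the last three steps above. The words $u_0$ and $\tilde u_0$ are distinct and have the same length, so $\bg$ is branching.
\end{proof}

\subsection{Equidistribution of the vertices}

Let $\lambda$ be the invariant measure on $\cX$, that is the Haar measure of $G^k$, and set
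$$
\lambda_\bh:=\frac1{V(\bh)}\sum_{\bg\in\cO(\bh)}\delta_\bg.
$$
Both measures are invariant under $\Gamma^{k+1}$. Let $X:=\Gamma\backslash G$ and let $\nu_\bh$ be the image in $X^{k+1}$ of the Haar probability of $\Gamma_\bh\backslash G$ under the map $c\mapsto(\Gamma h_0c,\dots,\Gamma h_kc)$. We use two classical results.
\begin{itemize}
\item
\emph{Equidistribution of Hecke correspondences} (see \cite{COU}). For $k=1$ the measures $\nu_\bh$ converge to the Haar probability of $X^2$ as $\deg(h_1h_0^{-1})\to\infty$.
\item
\emph{Ratner's theorem} \cite{Rat}. A probability on $X^{k+1}$ which is invariant and ergodic under the diagonal copy of $G$ is the invariant measure on a closed orbit of a connected closed subgroup of $G^{k+1}$ containing this copy.
\end{itemize}
The next statement is a standard consequence of them. We include the proof.

\begin{proposition}\label{propEquidistribution}
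For any continuous function $\chi$ on $\cX$ with compact support we have $\int\chi\,d\lambda_\bh\to\int\chi\,d\lambda$ as $\sep(\bh)\to\infty$.
\end{proposition}

\begin{proof}
The marginals of $\nu_\bh$ on each factor are Haar, so these measures form a tight family. Let $\nu$ be a limit as $\sep(\bh)\to\infty$. It is invariant under the diagonal copy of $G$, and its marginal on any two factors is the Haar probability of $X^2$. The latter is ergodic, because $G$ is mixing on $X$. Hence almost every ergodic component of $\nu$ has the same marginals on pairs of factors.

Such a component lives on an orbit of a connected group $H$ containing the diagonal. The adjoint representation of $\mathfrak{sl}_2$ is absolutely irreducible, so the Lie algebra of $H$ has the form $\mathfrak{sl}_2\otimes U$ with $U\subset\RR^{k+1}$. The space $U$ contains the constants and is stable under coordinatewise products. It therefore consists of the vectors which are constant on the blocks of some partition of $\{0,\dots,k\}$. If two indices were in the same block, the corresponding marginal would live on a single orbit of the diagonal in $X^2$, which is a null set. Thus $H=G^{k+1}$, and $\nu_\bh$ converges to the Haar probability.

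Now write $\chi(\bg)=\int_G\varphi(g_0c,\dots,g_kc)\,dc$ with $\varphi$ continuous and compactly supported on $G^{k+1}$. Let $\varphi^\sharp$ be the function on $X^{k+1}$ obtained by summing $\varphi$ over $\Gamma^{k+1}$. The stabilizer of $[h_0,\dots,h_k]$ in $\Gamma^{k+1}$ is $\{(h_ich_i^{-1})_i\ ;\ c\in\Gamma_\bh\}$. Unfolding gives
$$
\int\chi\,d\lambda_\bh=\int\varphi^\sharp\,d\nu_\bh\longrightarrow\int_{G^{k+1}}\varphi=\int\chi\,d\lambda.\qedhere
$$
\end{proof}

\section{Generic configurations}\label{secGeneric}

In this section we assume that each $\cB_i$ satisfies \eqref{eqPressure} with an exponent $\beta_i\in(0,1)$, and that
\begin{equation}\label{eqBeta}
\beta_0+\dots+\beta_k>k.
\end{equation}
We write $K_i:=K(\cB_i)$, and $\mu_i$ is the $\beta_i$-regular measure of Lemma \ref{lemRegular}. We also assume that $\cB_i$ contains a tripod word $u_i$. Replacing $u_i$ by $\tilde u_i$ if necessary, we suppose that $I_{u_i}$ lies to the left of $I_{\tilde u_i}$.

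\begin{proposition}\label{propGeneric}
Let $F$ be a bounded Borel function on $\cX$. Suppose that for $\lambda$-almost every $\bg$ we have $F(\bar\bg)=-F(\bg)$ and $F(\bg)\leq F(\bg')$ for all arrows from $\bg$ to $\bg'$. Then $F+F\circ\tau+F\circ\tau^2$ vanishes on a set of positive $\lambda$-measure.
\end{proposition}

\subsection{A projection lemma}

\begin{lemma}\label{lemProjection}
Let $\nu_0,\dots,\nu_k$ be probabilities with compact support in $\RR$, where $\nu_i$ is $\beta_i$-regular, and let $\nu$ be their product. Let $\psi_1,\dots,\psi_k$ be bi-Lipschitz maps from the support of $\nu_0$ into $\RR$, and let $J\subset(0,\infty)$ be a compact interval. For $\ba\in J^k$ set
$$
\bb(\bx,\ba):=\big(x_i-a_i\psi_i(x_0)\big)_{1\leq i\leq k}.
$$
Then the image of $\nu\times\leb$ under $(\bx,\ba)\mapsto(\ba,\bb(\bx,\ba))$ has a density $W\in L^2(J^k\times\RR^k)$. Moreover $W$ is the limit in $L^2$, as $\epsilon\to0$, of
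$$
W^\epsilon(\ba,\bb):=(2\epsilon)^{-k}\,\nu\{\bx\ ;\ \|\bb(\bx,\ba)-\bb\|_\infty\leq\epsilon\}.
$$
\end{lemma}

\begin{proof}
We have
$$
\|W^\epsilon\|_2^2\leq(2\epsilon)^{-k}\iint\leb\{\ba\in J^k\ ;\ \|\bb(\bx,\ba)-\bb(\bx',\ba)\|_\infty\leq2\epsilon\}\,d\nu(\bx)\,d\nu(\bx').
$$
Put $d:=|x_0-x_0'|$, and let $C$ denote constants independent of $\epsilon$. The set of $\ba$ above is empty unless $|x_i-x_i'|\leq C(d+\epsilon)$ for all $i\geq1$. Its measure is at most $C\epsilon^k(d+\epsilon)^{-k}$. Integrating in the variables of index $i\geq1$, we get
$$
\|W^\epsilon\|_2^2\leq C\iint|x_0-x_0'|^{-\gamma}\,d\nu_0(x_0)\,d\nu_0(x_0'),\qquad\gamma:=k-\beta_1-\dots-\beta_k.
$$
The integral is finite, because $0<\gamma<\beta_0$ by \eqref{eqBeta}. The functions $W^\epsilon$ are thus bounded in $L^2$. They converge weakly to the image measure, which therefore has a density $W\in L^2$. Finally $W^\epsilon$ is the convolution of $W$ in the variable $\bb$ with an approximate identity.
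\end{proof}

For $c\in\RR$ we denote by $\psi_c\in G$ the map $x\mapsto1/(c-x)$, which sends $c$ to $\infty$.

\subsection{Two-sided paths}

A sequence $\omega=(w_j)_{j\in\ZZ}$ in $\cB_i^\ZZ$ has the two endpoints
$$
x^+(\omega):=[w_0w_1\dots]\in K_i
\qquad\textrm{and}\qquad
x^-(\omega):=R[\tilde w_{-1}\tilde w_{-2}\dots]\in RK_i,
$$
which determine it. Under the Bernoulli measure with weights $p_w$ they are independent, with laws $\mu_i$ and $R_\ast\mu_i$. Here we use $p_{\tilde w}=p_w$.

Let $\phi_\omega\in G$ be defined by $\phi_\omega(\infty)=x^-(\omega)$, $\phi_\omega(0)=x^+(\omega)$ and $\phi_\omega'(0)=1$. Let $d_s\in G$ be the dilation $x\mapsto e^sx$. By Lemma \ref{lemTripod}, the shifted sequence $\sigma\omega$ has endpoints $A_{w_0}^{-1}x^\pm(\omega)$. Therefore
\begin{equation}\label{eqRoof}
A_{w_0}^{-1}\phi_\omega=\phi_{\sigma\omega}\,d_{r(\omega)},
\qquad\textrm{where}\qquad
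r(\omega):=-\log A_{w_0}'\big(x^+(\sigma\omega)\big).
\end{equation}
Since $q_{w_0}\geq2$, it follows from \eqref{eqContinuants} that $r$ is bounded and that $r>1$.

Let $\cZ$ be the space of pairs $(\bom,\bs)$, where $\bom\in\prod_i\cB_i^\ZZ$ and $\bs\in\RR^{k+1}/\RR(1,\dots,1)$. Let $m$ be the product of the Bernoulli measures and of the Lebesgue measure. Let $\sigma_i:\cZ\to\cZ$ be the map which shifts $\omega_i$ and adds $r(\omega_i)$ to $s_i$. The maps $\sigma_0,\dots,\sigma_k$ are invertible, commute and preserve $m$. Define
$$
\Phi:\cZ\to\cX,\qquad\Phi(\bom,\bs):=[\phi_{\omega_0}d_{s_0},\dots,\phi_{\omega_k}d_{s_k}].
$$
By \eqref{eqRoof} there is an arrow from $\Phi(z)$ to $\Phi(\sigma_iz)$. Its word is the block of index $0$ in $\omega_i$.

For later use, write $x_i^\pm:=x^\pm(\omega_i)$ and $\xi_i:=\psi_{x_i^-}(x_i^+)$. Then
\begin{equation}\label{eqAffine}
\psi_{x_i^-}\,\phi_{\omega_i}\,d_{s_i}(x)=\xi_i+e^{s_i}\,\psi_{x_i^-}'(x_i^+)\,x,
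\end{equation}
because both sides fix $\infty$ and have the same value and derivative at $0$.

\begin{lemma}\label{lemNonsingular}
If $N\subset\cX$ is a Borel set with $\lambda(N)=0$, then $m(\Phi^{-1}N)=0$.
\end{lemma}

\begin{proof}
Use the coordinates $e_i:=g_ig_0^{-1}$ on $\cX$. For $\bx^-\in\prod_iRK_i$ consider the submanifold of dimension $2k$
$$
Y(\bx^-):=\{(e_1,\dots,e_k)\in G^k\ ;\ e_i(x_0^-)=x_i^-\textrm{ for all }i\}.
$$

We first show that $N\cap Y(\bx^-)$ is null in $Y(\bx^-)$ for almost every $\bx^-$, with respect to the product of the measures $R_\ast\mu_i$. An element of $G$ which does not fix $\infty$ is uniquely written $x\mapsto b+a\psi_c(x)$ with $a>0$. This gives coordinates $(\ba,\bb,\bc)$ on an open subset of $G^k$ of full measure. Up to a null subset, $Y(\bx^-)$ is the graph
$$
b_i=x_i^--a_i\psi_{c_i}(x_0^-)
$$
over the variables $(\ba,\bc)$. For almost every $\bc$ the section of $N$ at $\bc$ is null and no $c_i$ belongs to the compact null set $RK_0$. For such $\bc$, Lemma \ref{lemProjection} shows that the point $(\ba,\bb,\bc)$ of the graph lies outside $N$ for almost every $(\bx^-,\ba)$. The claim follows from Fubini's theorem.

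Now fix $\bx^-$ as in the claim. The manifold $Y(\bx^-)$ is also parametrized by the coefficients of the affine maps
$$
\psi_{x_i^-}\,e_i\,\psi_{x_0^-}^{-1}(x)=a_ix+b_i.
$$
By \eqref{eqAffine}, the coefficients of $\Phi(\bom,\bs)$ are
$$
a_i=e^{s_i-s_0}\,\frac{\psi_{x_i^-}'(x_i^+)}{\psi_{x_0^-}'(x_0^+)},
\qquad
b_i=\xi_i-a_i\xi_0.
$$
For fixed $\bx^+$ the map $\bs\mapsto\ba$ is a diffeomorphism onto $(0,\infty)^k$. The $\xi_i$ are independent and have $\beta_i$-regular laws with compact support. Lemma \ref{lemProjection}, applied with the identity maps, shows that $\Phi(\bom,\bs)\notin N$ for almost every $(\bx^+,\bs)$. It remains to integrate in $\bx^-$.
\end{proof}

\subsection{Monotone functions are invariant}

Set $S:=\sigma_0\cdots\sigma_k$, and write $\sigma^\bj:=\sigma_0^{j_0}\cdots\sigma_k^{j_k}$ for $\bj\in\ZZ^{k+1}$.

\begin{lemma}\label{lemInvariance}
Let $H$ be a measurable real function on $\cZ$ with $H\circ\sigma_i\geq H$ almost everywhere for each $i$. Then $H\circ S=H$ almost everywhere.
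\end{lemma}

\begin{proof}
After removing an invariant null set, we may assume that the inequalities hold everywhere. Suppose that the conclusion fails. Then there are $c\in\RR$ and an integer $\ell\geq\sup r$ such that $m(B)>0$, where
$$
E:=\{(\bom,\bs)\ ;\ \max_is_i-\min_is_i\leq\ell\}
\qquad\textrm{and}\qquad
B:=\{z\in E\ ;\ H(z)<c<H(Sz)\}.
$$
The set $E$ has finite measure. If $z\in E$ and $s_i$ is its smallest coordinate, then $\sigma_iz\in E$. Hence for each $z\in E$ there are infinitely many $\bj\in\NN^{k+1}$ with $\sigma^\bj z\in E$. By invariance of $m$,
\begin{equation}\label{eqTransport}
\int_E\#\{\bj\ ;\ \sigma^{-\bj}z\in B\}\,dm(z)=\int_B\#\{\bj\ ;\ \sigma^\bj z\in E\}\,dm(z)=\infty.
\end{equation}

On the other hand, suppose that $z$ and $\sigma^\bj z$ both belong to $B$. If all $j_i$ were positive we would have $H(\sigma^\bj z)\geq H(Sz)>c$, which is false. By symmetry the $j_i$ are not all negative either. Let $\Delta_i$ be the sum of values of $r$, with sign, which $\sigma_i^{j_i}$ adds to $s_i$. It has the sign of $j_i$, and $|\Delta_i|\geq|j_i|$. The $\Delta_i$ differ from each other by at most $2\ell$, since both points are in $E$. One of them is non-positive and one is non-negative, so $|j_i|\leq2\ell$ for all $i$. The integrand on the left of \eqref{eqTransport} is therefore at most $(4\ell+1)^{k+1}$. This is a contradiction.
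\end{proof}

\subsection{Tripods}

For each $i$ choose three points $y_i^1,y_i^2,y_i^3$ with law $\mu_i$, all $3(k+1)$ choices being independent. Set $\rho_i:=A_{u_i}R$ and
$$
x_i^j:=\rho_i^{\,j-1}R\,y_i^j\qquad(j=1,2,3).
$$
By Lemma \ref{lemTripod} we have $\rho_i^2R=\rho_i^{-1}R=A_{\tilde u_i}$, so that
$$
x_i^1=Ry_i^1,\qquad x_i^2=A_{u_i}y_i^2,\qquad x_i^3=A_{\tilde u_i}y_i^3.
$$
Since $K_i$ is a compact subset of $(0,1)$, we have $x_i^1<x_i^2<x_i^3$ with differences bounded from below. There is thus a unique $\theta_i\in G$ sending $(\infty,0,1)$ to $(x_i^1,x_i^2,x_i^3)$. Let $\pi$ be the law of the configuration $\Theta:=[\theta_0,\dots,\theta_k]$.

\begin{lemma}\label{lemRotation}
The probability $\pi$ is invariant under $\tau$.
\end{lemma}

\begin{proof}
Let $\theta_i'$ be defined as $\theta_i$, but from the permuted triple $(y_i^2,y_i^3,y_i^1)$. It sends $(\infty,0,1)$ to $\rho_i^{-1}(x_i^2,x_i^3,x_i^1)$. Hence $\rho_i^{-1}\theta_i=\theta_i'c$, where $c\in G$ sends $(\infty,0,1)$ to $(1,\infty,0)$. The element $c$ does not depend on $i$, and $\rho_i^{-1}=RA_{u_i}^{-1}$. Therefore $\tau\Theta=[\theta_0',\dots,\theta_k']$, which has the same law as $\Theta$.
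\end{proof}

Let $\omega_i\in\cB_i^\ZZ$ be the sequence with endpoints $x_i^-=x_i^1$ and $x_i^+=x_i^2$. Its block of index $0$ is $u_i$. There is a unique $s_i\in\RR$ with $\theta_i=\phi_{\omega_i}d_{s_i}$. This defines a random point $z=(\bom,\bs)$ of $\cZ$ such that
\begin{equation}\label{eqTripodPath}
\Phi(z)=\Theta\qquad\textrm{and}\qquad\Phi(Sz)=\overline{\tau\Theta}.
\end{equation}

\begin{lemma}\label{lemTriples}
The law of $z$ is absolutely continuous with respect to $m$.
\end{lemma}

\begin{proof}
The points $x_i^-$ have the same joint law as under the Bernoulli measures. We fix them and argue conditionally. Set
$$
\xi_i:=\psi_{x_i^-}(x_i^2)\qquad\textrm{and}\qquad\eta_i:=\psi_{x_i^-}(x_i^3).
$$
These variables are independent and have $\beta_i$-regular laws with compact support, and $\eta_i-\xi_i$ is bounded below by a positive constant. Evaluating \eqref{eqAffine} at $x=1$ gives $e^{s_i}\psi_{x_i^-}'(x_i^2)=\eta_i-\xi_i$. For given $\bxi$, the class of $\bs$ therefore corresponds by a diffeomorphism to the vector $\ba^\ast$ with coordinates
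$$
a_i^\ast:=\frac{\eta_i-\xi_i}{\eta_0-\xi_0}\qquad(1\leq i\leq k).
$$
The law of $x_i^2$ is absolutely continuous with respect to $\mu_i$. So it is enough to prove that the law of $(\bxi,\ba^\ast)$ is absolutely continuous with respect to
$$
\kappa:=(\textrm{law of }\bxi)\times\leb|_{J^k},
$$
where $J\subset(0,\infty)$ is a compact interval containing all possible values of the $a_i^\ast$ in its interior.

Apply Lemma \ref{lemProjection} with the identity maps to the laws of $\bxi$ and of $\boldsymbol\eta$, and call $W_1$ and $W_2$ the two densities. Set
$$
w^\epsilon(\bxi,\ba):=W_2^\epsilon\big(\ba,\bb(\bxi,\ba)\big)
=(2\epsilon)^{-k}\,{\rm Prob}_{\boldsymbol\eta}\big\{|(\eta_i-\xi_i)-a_i(\eta_0-\xi_0)|\leq\epsilon\textrm{ for }1\leq i\leq k\big\}.
$$
By the definition of $W_1$ and the Cauchy--Schwarz inequality,
$$
\int|w^\epsilon-w^{\epsilon'}|\,d\kappa=\int|W_2^\epsilon-W_2^{\epsilon'}|\,W_1\,d\ba\,d\bb\leq\|W_2^\epsilon-W_2^{\epsilon'}\|_2\,\|W_1\|_2.
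$$
Hence $w^\epsilon$ converges in $L^1(\kappa)$ to some function $w$. On the other hand, let $\chi$ be continuous and integrate first in $\ba$. For given $\bxi$ and $\boldsymbol\eta$ and small $\epsilon$, the condition in $w^\epsilon$ defines a cube with center $\ba^\ast$ and side $2\epsilon/(\eta_0-\xi_0)$. Therefore
$$
\int\chi\,w\,d\kappa=\lim_{\epsilon\to0}\int\chi\,w^\epsilon\,d\kappa={\mathbb E}\big[\chi(\bxi,\ba^\ast)\,(\eta_0-\xi_0)^{-k}\big].
$$
The weight $(\eta_0-\xi_0)^{-k}$ is positive. It follows that $(\bxi,\ba^\ast)$ almost surely avoids any given $\kappa$-null set.
\end{proof}

\subsection{Proof of Proposition \ref{propGeneric}}

By Lemma \ref{lemNonsingular}, the function $H:=F\circ\Phi$ satisfies $H\circ\sigma_i\geq H$ almost everywhere for $m$. Lemma \ref{lemInvariance} gives $H\circ S=H$ almost everywhere. By Lemma \ref{lemTriples} and \eqref{eqTripodPath}, we have $F(\overline{\tau\bg})=F(\bg)$ for $\pi$-almost every $\bg$.

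Lemmas \ref{lemNonsingular} and \ref{lemTriples} also show that $\pi$ is absolutely continuous with respect to $\lambda$. Since $\pi$ is $\tau$-invariant, we get $F(\overline{\tau\bg})=-F(\tau\bg)$ for $\pi$-almost every $\bg$. Thus $F\circ\tau=-F$ almost everywhere for $\pi$. Using this three times, together with $\tau^3={\rm Id}$, we find $F=-F$. So $F$, $F\circ\tau$ and $F\circ\tau^2$ all vanish on a set of full $\pi$-measure, and such a set has positive $\lambda$-measure. \qed

\section{Proof of Theorem \ref{thmGraph} and Theorem \ref{thmGeneral}}\label{secProofGraph}

\subsection{Above the threshold}

Assume \eqref{eqCodim}, which means that $\sum_i\delta(\cB_i)>k$. Choose $\beta_i\in(0,\delta(\cB_i))$ satisfying \eqref{eqBeta}. For large odd $r$ the systems $\cB_i^r$ satisfy \eqref{eqPressure}, by Lemma \ref{lemRegular}. They contain the tripod words $w\,u_i\,\tilde w$ with $w\in\cB_i^{(r-1)/2}$. A vertex which is branching for the $\cB_i^r$ is branching for the $\cB_i$. We may therefore suppose that the assumptions of \S~\ref{secGeneric} hold.

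Let $\cC(\bh)$ be the set of branching vertices, and suppose that part (1) of Theorem \ref{thmGraph} is false. Using an exhaustion of $\cX$ by compact sets, we find a sequence of tuples $\bh$ with $\sep(\bh)\to\infty$, along which
\begin{equation}\label{eqFew}
\lambda_\bh\big(\cC(\bh)\cap Q\big)\to0\qquad\textrm{for every compact }Q\subset\cX.
\end{equation}
Let $f_\bh$ be the function given by Lemma \ref{lemSigns}. The signed measures $f_\bh\lambda_\bh$ are dominated by $\lambda_\bh$. By Proposition \ref{propEquidistribution}, along a subsequence they converge on compactly supported continuous functions to $F\lambda$, for some Borel function $F$ with $|F|\leq1$. For each $\gamma\in\Gamma^{k+1}$ the measures $(f_\bh\circ\gamma)\lambda_\bh$ then converge to $(F\circ\gamma)\lambda$, because $\gamma$ preserves $\lambda_\bh$ and $\lambda$.

The relations in Lemma \ref{lemSigns} are linear in $f_\bh$, so they pass to the limit when tested against non-negative functions. Relations (1) and (2) show that $F$ satisfies the assumptions of Proposition \ref{propGeneric}. Relation (3) implies
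$$
f_\bh+f_\bh\circ\tau+f_\bh\circ\tau^2\leq-1+4\cdot\mathbf 1_{\cC(\bh)}.
$$
With \eqref{eqFew} this gives $F+F\circ\tau+F\circ\tau^2\leq-1$ almost everywhere, which contradicts Proposition \ref{propGeneric}. Part (1) is proved.

\subsection{Below the threshold}

Assume now that $\sum_i\delta(\cB_i)<k$. Let $Z\subset G^k$ be the set of $(e_1,\dots,e_k)$ for which there is $x\in K(\cB_0)$ with $e_i(x)\in K(\cB_i)$ for all $i\geq1$. It is closed. By Lemma \ref{lemClosedPaths} it contains every vertex which lies on a closed path.

The elements of $G$ which send one given point to another form a coset of the affine group. Hence $Z$ is the image under a smooth map of the product of $\prod_iK(\cB_i)$ with a manifold of dimension $2k$. The Hausdorff and box dimensions of the regular Cantor set $K(\cB_i)$ agree (see \cite{PT}, Chapter 4). Therefore
$$
\dim Z\leq\sum_i\delta(\cB_i)+2k<3k,
$$
and $\lambda(Z)=0$. For compact $Q$, Proposition \ref{propEquidistribution} gives $\limsup\lambda_\bh(Z\cap Q)\leq\lambda(Z\cap Q)=0$. Theorem \ref{thmGraph} is proved. \qed

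\subsection{Proof of Theorem \ref{thmGeneral} and Corollary \ref{corDivisors}}

Theorem \ref{thmGeneral} follows from part (1) of Theorem \ref{thmGraph} and Lemma \ref{lemClosedPaths}.

For the Corollary take $k=d-1$ and $\cB_i=\{1,\dots,M\}^2$, and let the $h_i$ be the multiplications by the divisors of $n$. Then $\sep(\bh)$ is at least the smallest prime factor of $n$. Recall Perron's formula (see \cite{CF})
\begin{equation}\label{eqPerron}
L([a_1,a_2,\dots])=\limsup_{j\to\infty}\big([a_{j-1},\dots,a_1]+a_j+[a_{j+1},a_{j+2},\dots]\big).
\end{equation}
It shows that a number which ends in $\cB_i$ has $L\leq M+2[1,M,1,M,\dots]=\sqrt{M^2+4M}$. We conclude by \eqref{eqLn}. \qed

\section{Proof of Theorem \ref{thmMain}}\label{secProofMain}

Take $k=1$, $h_0(x)=x$ and $h_1(x)=nx$, so that $\sep(\bh)=n$. The block system $\{1,2\}^2$ contains the tripod word $12$ and has dimension greater than $1/2$. Part (1) of Theorem \ref{thmMain} is thus a case of Theorem \ref{thmGeneral}, and it implies part (2) for $t\geq\sqrt{12}$. For smaller $t$ we need the following.

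\begin{proposition}\label{propBlocks}
For any $t$ with $t_\ast<t<\sqrt{12}$ there is a block system $\cB$ with a tripod word and with $\delta(\cB)>1/2$, such that $L(\alpha)\leq t$ for every $\alpha$ which ends in $\cB$.
\end{proposition}

The point is to put a tripod word and a set of large dimension in the same irreducible subshift. In this section all words are in the digits $1$ and $2$, and $2^j$ denotes the digit $2$ repeated $j$ times.

\subsection{Reduction to a subshift of finite type}

Choose $t'<t$ and $\beta$ with $1/2<\beta<D(t')$. Given $N\geq1$, call a word $a_{-N}\dots a_N$ \emph{safe} if
$$
[a_{-1},a_{-2},\dots]+a_0+[a_1,a_2,\dots]\leq t
$$
for every extension of it to a sequence in $\{1,2\}^\ZZ$. The reversal of a safe word is safe. If $a_0=1$ the sum above is less than $3$. If $a_0=2$ and one of its neighbours is $2$, the sum is at most
$$
2+[1,2,1,2,\dots]+[2,2,1,2,1,\dots]<3.16<t.
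$$
Hence \emph{a word is safe unless its three central digits are $121$}, and in that case it may or may not be safe.

Consider the oriented graph whose vertices are the words of length $2N$ and whose edges are the safe words, each going from its prefix to its suffix. We identify paths with the words read along them. For a strongly connected component $C$ of this graph and $r>2N$ set
$$
Z_r(C):=\sum_wq_w^{-2\beta},
$$
where $w$ runs over the words of length $r$ which are paths in $C$.

If $L(\alpha)\leq t'$, then $L(\alpha)<\sqrt{13}$, so the partial quotients of $\alpha$ are eventually $1$ or $2$ (see \cite{CF}). Fix $N$ so large that changing the digits at distance more than $N$ changes the sum above by less than $(t-t')/2$. By \eqref{eqPerron}, a tail of any such $\alpha$ is an infinite path which stays in one component. Hausdorff dimension is stable under countable unions and under homographies. So there is a component $C$ whose infinite paths give a set of dimension greater than $\beta$. As in the proof of Lemma \ref{lemRegular}, it satisfies
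\begin{equation}\label{eqLargeComponent}
Z_r(C)\to\infty\qquad\textrm{as }r\to\infty.
\end{equation}

\begin{lemma}\label{lemExit}
From any component satisfying \eqref{eqLargeComponent} there is a path to the vertex $2^{2N}$.
\end{lemma}

\begin{proof}
Call a vertex of $C$ a \emph{fork} if both digits can follow it inside $C$. Suppose first that every infinite continuation in $C$ of every fork starts with $112$ or with $221$. Let $M_j$ be the maximum, over the vertices $v$ of $C$, of the sum of $q_w^{-2\beta}$ over the words $w$ of length $j$ which can follow $v$ in $C$. We have $M_j\leq4$ for $j\leq2$. Since $q_{112}=5$, $q_{221}=7$ and $2\beta>1$, the inequality $q_{vw}\geq q_vq_w$ gives
$$
M_j\leq\max\Big\{M_{j-1},\ \Big(\frac15+\frac17\Big)M_{j-3}\Big\}\qquad\textrm{for }j\geq3.
$$
Hence $M_j\leq4$ for all $j$. Then $Z_r(C)$ is bounded, contrary to the assumption.

There is therefore a fork $v$ with infinite continuations $y$ and $y'$ in $C$, starting with $1$ and $2$ respectively, such that $y$ does not start with $112$ or $y'$ does not start with $221$. Set
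$$
z:=1\,1\,2\,2\,2\dots\quad\textrm{in the first case,}\qquad
z:=2\,2\,1\,1\,2\,2\,2\dots\quad\textrm{otherwise.}
$$
Comparing the first three digits, we find $[y']<[z]<[y]$ in both cases. We claim that $vz$ is a path, which proves the Lemma.

A subword of $vz$ of length $2N+1$ whose center lies in $z$ is safe, because every digit $2$ of $z$ has a neighbour equal to $2$. Consider then a subword whose center lies in $v$, and compare it with the subwords of $vy$ and $vy'$ at the same place, which are safe. The three words differ only in their last $j$ digits, for some $j\leq N$, and these are the first $j$ digits of $z$, $y$ and $y'$. Among the intervals $I_w$ with $w$ of length $j$, the one containing $[z]$ is equal to or lies between those containing $[y]$ and $[y']$. Prefixing a fixed word is a monotone map. So the largest value of $[a_1,a_2,\dots]$ over the extensions of the first subword is at most the larger of the corresponding values for the other two. The first subword is therefore safe.
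\end{proof}

\subsection{End of the proof of Theorem \ref{thmMain}}

\begin{proof}[Proof of Proposition \ref{propBlocks}]
Reversal sends $C$ to a component $\tilde C$ with $Z_r(\tilde C)=Z_r(C)$. Apply Lemma \ref{lemExit} to both components and reverse the second path. We obtain paths from $C$ to $2^{2N}$ and from $2^{2N}$ to $C$, so $C$ contains the vertex $2^{2N}$.

For large even $\ell$, let $\cB$ be the set of paths of length $\ell$, counted in digits, which start and end with $2^{2N}$. It is stable under reversal. It contains the tripod word $2^j\,1\,2\,2^j$ with $\ell=2j+2$, in which $121$ does not occur, as well as its reversal. A subword of length $2N+1$ which crosses the junction of two words of $\cB$ has only digits $2$. Thus every concatenation of words of $\cB$ is a path, and \eqref{eqPerron} gives $L(\alpha)\leq t$ for every $\alpha$ which ends in $\cB$.

The component $C$ is finite and has a loop at the vertex $2^{2N}$. Hence there is $\ell_0$, independent of $\ell$, such that any path in $C$ of length $\ell-2\ell_0$ extends to a word of $\cB$ by adding exactly $\ell_0$ digits on each side. By \eqref{eqContinuants} there is $c>0$, also independent of $\ell$, such that
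$$
\sum_{w\in\cB}q_w^{-2\beta}\geq c\,Z_{\ell-2\ell_0}(C).
$$
By \eqref{eqLargeComponent} the right side exceeds $4^\beta$ for large $\ell$. Lemma \ref{lemRegular} then gives $\delta(\cB)\geq\beta>1/2$.
\end{proof}

Apply Theorem \ref{thmGeneral} with $\cB_0=\cB_1=\cB$. For every large enough $n$ there is a quadratic irrational $\alpha$ such that $\alpha$ and $n\alpha$ end in $\cB$, and so $L(\alpha)\leq t$ and $L(n\alpha)\leq t$. If $n=p$ is prime, \eqref{eqLn} gives $\min\cL_p\leq t$. Since $t>t_\ast$ is arbitrary, this completes the proof of Theorem \ref{thmMain}. \qed

\end{document}
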